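\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pfof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\epsilon}
\newcommand{\metr}{\mathbf{d}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Int}{\operatorname{Int}}

\title{Exponential Mixing or a Neutral Submanifold:\\ a Dichotomy for Multidimensional Intermittent Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

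\begin{document}
\maketitle

\begin{abstract}
Multidimensional intermittent maps have mainly been studied through families of examples with a neutral fixed point or a neutral circle. We show that neutral submanifolds are the only source of slow mixing. A $C^\infty$ positively expansive map of a closed manifold, satisfying $|(Df)v|\ge|v|$, mixes exponentially with respect to a smooth positive density if and only if it has no compact invariant submanifold along which the normal derivative is an isometry.
For $C^{1+\gamma}$ maps in dimension $d$, not necessarily expansive, we prove the corresponding dichotomy for neutral compact sets. It follows that there is a gap in the possible rates of mixing: decay of correlations faster than $n^{-(d/\gamma-1)}$ is automatically exponential. This exponent is optimal.
\end{abstract}

\section{Introduction}

Since the work of Pomeau \& Manneville~\cite{PM}, maps that expand everywhere except at a neutral fixed point have served as the standard model for slowly mixing dynamics. In one dimension, if the map has the form $x+x^{1+\gamma}$ near the fixed point, then the absolutely continuous invariant measure is finite precisely when $\gamma<1$, and correlations decay at the rate $n^{-(1/\gamma-1)}$, see~\cite{G04,LSV,Sarig,Young}. It is also known that there is no other mechanism. By Ma\~n\'e~\cite{M85}, a noninvertible $C^2$ covering of the circle with only hyperbolic repelling periodic points is uniformly expanding.

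In higher dimensions, polynomial rates have been obtained for particular families. Hu \& Vaienti~\cite{HV09,HV19} considered maps with a neutral fixed point. Eslami, Melbourne \& Vaienti~\cite{EMV} proved sharp results for maps that satisfy $|(Df)v|\ge|v|$ and have a neutral invariant circle, and they drew attention to the absence of a general theory.

A general theory has to contend with many other ways of losing expansion. The derivative may be neutral in some directions but not in others. This may happen on a Cantor set, on an invariant set of positive entropy, or on an open set. Which of these maps mix slowly, and which rates are possible? In this paper we answer the first question for smooth maps satisfying $|(Df)v|\ge|v|$, and we show that all rates between exponential and an explicit power of $n$ are excluded.

\subsection{Statement of the main results}

Let $M$ be a closed connected $C^\infty$ Riemannian manifold of dimension $d\ge1$, with distance $\metr$ and normalised volume $\Leb$. Let $f:M\to M$ be $C^{1+\gamma}$, where $\gamma\in(0,2]$. For $\gamma\le1$ this means that $Df$ is $\gamma$-H\"older, and for $\gamma>1$ that $D^2f$ is $(\gamma-1)$-H\"older. We say that $f$ is {\em weakly expanding} if
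\begin{equation}\label{eq:weak}
|(Df)v|\ge|v|\quad\text{for all $v\in TM$},
\end{equation}
and $\|(Df^n)_x^{-1}\|<1$ for at least one $x\in M$ and one $n\ge1$. The second condition excludes isometries and products with isometries.

A nonempty compact set $K\ne M$ is a {\em neutral set} if $fK\subset K$ and
\[
\metr(fx,K)\le(1+o(1))\,\metr(x,K)\quad\text{as $\metr(x,K)\to0$}.
\]
A {\em neutral submanifold} is a nonempty compact embedded $C^1$ submanifold $N$ without boundary, of codimension $k\in\{1,\dots,d\}$ and not necessarily connected, such that $fN\subset N$ and $|(Df)v|=|v|$ for all vectors $v$ normal to $N$. Neutral submanifolds are neutral sets.

We write {\em acip} for absolutely continuous invariant probability measure. Given an acip $\mu$, define
\[
\rho_v(n)=\sup_{|w|_\infty\le1}\Big|\int v\,w\circ f^n\,d\mu-\int v\,d\mu\int w\,d\mu\Big|.
\]
We say that $\mu$ is {\em exponentially mixing} if for each $\eta\in(0,1)$ there exist $C>0$, $\kappa\in(0,1)$ such that $\rho_v(n)\le C\kappa^n\|v\|_\eta$ for all $v\in C^\eta(M)$, $n\ge1$.

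\begin{thm}\label{thm:dich}
Let $f$ be a $C^{1+\gamma}$ weakly expanding map.
\begin{itemize}
\item[(a)] {\bf Exponential mixing.} Suppose that there is no neutral set. Then $f$ has a unique acip, and it is exponentially mixing. The density is strictly positive and H\"older, and it is $C^\infty$ if $f$ is $C^\infty$.
\item[(b)] {\bf Slow mixing.} Suppose that there is a neutral set. Let $k$ be the codimension of any neutral submanifold, or $k=d$ if there is none, and set $\beta=k/\gamma-1$. If $\beta\le0$, then there is no fully supported acip. If $\mu$ is a fully supported acip, then there exist $v\in C^\infty(M)$ and $c>0$ such that
\[
\limsup_{n\to\infty}n^\beta\rho_v(n)>0,\qquad \rho_v(n)\ge c(n\log n)^{-\beta}\quad\text{for all $n\ge2$},
\]
and the density of $\mu$ does not lie in $L^p$ for any $p>k/\gamma$.
\item[(c)] {\bf Optimality.} Whenever $\gamma<k\le d$, there is a $C^{1+\gamma}$ weakly expanding map of $\T^d$ with a neutral submanifold of codimension $k$ and a fully supported acip such that $\rho_v(n)=O(n^{-(k/\gamma-1)})$ for all H\"older $v$.
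\end{itemize}
\end{thm}

Nothing is assumed about transitivity, conformality, domination or distortion, nor about the size of the set where $Df$ fails to expand. In part~(a) we obtain a spectral gap, so the usual limit laws follow as in~\cite{HH}. For $k=1$, the exponent in part~(b) is the one found in~\cite{EMV}.

Our main result identifies the neutral sets. Recall that $f$ is {\em positively expansive} if there exists $\eps>0$ such that $\sup_{n\ge0}\metr(f^nx,f^ny)>\eps$ for all $x\ne y$. Under~\eqref{eq:weak}, this fails only when there is an arc whose length is preserved by every iterate of $f$, and it implies that $f$ is weakly expanding (Proposition~\ref{prop:expansive}).

\begin{thm}\label{thm:rigid}
Let $f$ be a $C^\infty$ positively expansive map satisfying~\eqref{eq:weak}. Then every neutral set contains a $C^\infty$ neutral submanifold $N$. Consequently, $f$ has a fully supported exponentially mixing acip if and only if $f$ has no neutral submanifold.

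Moreover, $N$ can be chosen so that either it is a periodic orbit, or its components are permuted cyclically and the return map to each component is exponentially mixing with respect to a smooth positive density.
\end{thm}

Thus every such map that mixes slowly contains the configuration on which the examples in~\cite{EMV,HV09} are built.

\begin{cor}\label{cor:gap}
Let $f$ be a $C^{1+\gamma}$ weakly expanding map with a fully supported acip $\mu$. Then $\mu$ is exponentially mixing under any one of the following conditions:
\begin{itemize}
\item[(i)] $d\le\gamma$;
\item[(ii)] $\rho_v(n)=o(n^{-(d/\gamma-1)})$ for all $v\in C^\infty(M)$;
\item[(iii)] the density of $\mu$ lies in $L^p$ for some $p>d/\gamma$.
\end{itemize}
\end{cor}

This is immediate from Theorem~\ref{thm:dich}. In particular, superpolynomial decay of correlations implies exponential decay, and volume-preserving weakly expanding maps are exponentially mixing.

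Let $Jf=|\det Df|$. Part~(b) below is a multidimensional counterpart of Ma\~n\'e's theorem, with exponential mixing in place of uniform expansion.

\begin{cor}\label{cor:torus}
Let $f$ be as in Theorem~\ref{thm:rigid}.
\begin{itemize}
\item[(a)] Let $d=2$. There is a fully supported acip if and only if no periodic orbit and no finite union of disjoint closed curves is a neutral submanifold. When it exists, the acip is smooth and exponentially mixing.
\item[(b)] Let $M=\T^d$, and suppose that no power of $f_*:\Z^d\to\Z^d$ preserves a nontrivial proper rational subspace. There is a fully supported exponentially mixing acip if and only if $Jf^n(p)>1$ whenever $f^np=p$, $n\ge1$.
\end{itemize}
\end{cor}

\begin{rmk}
Theorem~\ref{thm:rigid} fails for $C^{1+\gamma}$ maps with $\gamma<1$, see Remark~\ref{rmk:Denjoy}. We do not obtain a general upper bound in Theorem~\ref{thm:dich}(b), where the true rate depends on the order of degeneracy at the neutral set. Also, we do not allow discontinuities. Hence our results do not contain those of~\cite{EMV,HV19}.
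\end{rmk}

\subsection{Comparison with other results and methods}

Apart from~\cite{EMV,HV09,HV19}, multidimensional intermittent maps are studied in~\cite{BMT}, and skew products with neutral curves in~\cite{G07,LR}. In these papers the neutral set is prescribed in advance, and the analysis proceeds by inducing. For general nonuniformly expanding maps,~\cite{ALP,G06} deduce upper bounds on correlations from the tail of the hyperbolic times, which has to be estimated by other means. Exponential mixing is proved in~\cite{CV} under quantitative restrictions on the nonexpanding region and on the variation of the potential.

The results closest to Theorem~\ref{thm:dich}(a) are due to Campbell \& Latushkin~\cite{CL} and Bomfim \& Carneiro~\cite{BC}. The former gives a variational bound for the essential spectral radius of transfer operators. The latter deduces, for positively expansive local diffeomorphisms with a repelling periodic point, that there is a spectral gap when the pressure is not approached by nonexpanding measures. The Lasota--Yorke argument in Section~\ref{sec:exp} is of this type. What is new here is the description of the measures that obstruct it: their supports are neutral, they force polynomial lower bounds, and the minimal supports are smooth submanifolds.

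Our starting point is the theorem of Ledrappier \& Young~\cite{LY}, extended to $C^{1+\gamma}$ diffeomorphisms by Brown~\cite{Brown}. The proof of Theorem~\ref{thm:rigid} borrows three further ideas. The first is A.~P.~Morse's observation~\cite{Morse} that a function vanishing on a set is flat along a smallest submanifold containing that set; Morse--Sard arguments were applied to wandering domains in~\cite{Navas,NS}. The others are Ma\~n\'e's use of continua in expansive systems~\cite{M79} and the complexity bound of M.~Morse \& Hedlund~\cite{MH}. The passage from long laminar phases to lower bounds on correlations is in the spirit of~\cite{M09}.

\subsection{Structure of the paper}

We do not induce. Instead we study invariant measures satisfying Pesin's entropy formula. In Section~\ref{sec:pesin}, we show that their unstable manifolds are complete and normally isometric, and we relate them to neutral sets. Parts~(a) and~(b) of Theorem~\ref{thm:dich} are proved in Sections~\ref{sec:exp} and~\ref{sec:lower}.

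Theorem~\ref{thm:rigid} and Corollary~\ref{cor:torus} are proved in Section~\ref{sec:rigid}. An open piece of a minimal neutral set is a lamination, and the transverse dynamics is isometric to infinite order. Its complexity is then sublinear, which is compatible with expansivity only if the transversal is finite.

Appendix~\ref{app:ext} contains a smooth model for the natural extension, and Appendix~\ref{app:ex} contains the examples.

\paragraph{Notation}
Both $a\ll b$ and $a=O(b)$ mean that $a\le Cb$ for a constant $C>0$, and $a\asymp b$ means that $a\ll b\ll a$. Open balls in $M$ are denoted $B(x,r)$, and $K_\delta=\{x\in M:\metr(x,K)<\delta\}$.

\section{Pesin measures and neutral sets}\label{sec:pesin}

Let $f$ be a $C^{1+\gamma}$ map satisfying~\eqref{eq:weak}. Then $f$ is a covering, and lifting a path by $f$ does not increase its length. Hence $fB(x,r)\supset B(fx,r)$, and
\begin{equation}\label{eq:mono}
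\metr(fx,Z)\ge\metr(x,Z)\quad\text{whenever $Z\neq\emptyset$ and $f^{-1}Z\subset Z$}.
\end{equation}
Fix $\eps_0>0$ less than half the convexity radius of $M$ and such that distinct points with the same image under $f$ are more than $2\eps_0$ apart. Inverse branches of $f^n$ on balls of radius at most $\eps_0$ are $1$-Lipschitz. If $\metr(f^jx,f^jy)<\eps_0$ for $0\le j\le n$, then the branch on $B(f^nx,\eps_0)$ that sends $f^nx$ to $x$ also sends $f^ny$ to $y$.

A vector $v$ is {\em neutral} if $|(Df^n)v|=|v|$ for all $n\ge1$. The symmetric operators $S_n=(Df^n)^*Df^n-I$ are nonnegative and nondecreasing in $n$, so the neutral vectors at $x$ form the subspace $E^0_x=\bigcap_n\ker S_n(x)$. In particular,
\begin{equation}\label{eq:orth}
\langle(Df^n)v,(Df^n)v'\rangle=\langle v,v'\rangle\quad\text{for all $v\in E^0_x$, $v'\in T_xM$}.
\end{equation}
The set of neutral vectors is closed in $TM$ and forward invariant. The set $\Omega=\{x:E^0_x=0\}$ is open, and $f$ is weakly expanding if and only if $\Omega\ne\emptyset$.

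\subsection{Construction of Pesin measures}

All Lyapunov exponents of $f$ are nonnegative, so Ruelle's inequality~\cite{R78} states that $h_\nu(f)\le\int\log Jf\,d\nu$ for every invariant probability measure $\nu$. We call $\nu$ a {\em Pesin measure} if it is ergodic and equality holds.

\begin{lemma}\label{lem:var}
Let $Z\subset M$ be compact and nonempty. Let $n_i\to\infty$, and let $E_i\subset M$ be Borel sets such that $\sup\{\metr(f^jy,Z):y\in E_i,\ 0\le j<n_i\}\to0$.
\begin{itemize}
\item[(a)] Suppose that there exist $\eta\ge0$ and $x_i\in M$ such that
\[
\Sigma_i=\sum_{y\in E_i\cap f^{-n_i}x_i}Jf^{n_i}(y)^{-1}\|(Df^{n_i})_y^{-1}\|^\eta\ge e^{-o(n_i)}.
\]
Then $Z$ carries a Pesin measure, which has a zero exponent if $\eta>0$.
\item[(b)] If $\Leb E_i\ge e^{-o(n_i)}$, then $Z$ carries a Pesin measure.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\sigma_i$ be the probability measure on $E_i\cap f^{-n_i}x_i$ proportional to the summands, with Shannon entropy $H(\sigma_i)$. Writing $\Phi_n=\log\|(Df^n)^{-1}\|$,
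\[
\log\Sigma_i=H(\sigma_i)-\int\log Jf^{n_i}\,d\sigma_i+\eta\int\Phi_{n_i}\,d\sigma_i.
\]
After passing to a subsequence, $n_i^{-1}\sum_{j<n_i}f^j_*\sigma_i$ converges to an invariant probability measure $\nu$ supported in $Z$. The set $f^{-n_i}x_i$ is $(n_i,\eps_0)$-separated. Hence Misiurewicz's argument~\cite[Proof of Theorem~9.10]{Walters} gives $\limsup n_i^{-1}H(\sigma_i)\le h_\nu(f)$.

Since $\Phi_n$ is subadditive and nonpositive, $m\Phi_n\le\sum_{j=0}^{n-m}\Phi_m\circ f^j$ for $m\le n$. Therefore
\[
\limsup_{i\to\infty} n_i^{-1}\int\Phi_{n_i}\,d\sigma_i\le\inf_m m^{-1}\int\Phi_m\,d\nu=-\int\lambda\,d\nu,
\]
where $\lambda\ge0$ is the smallest Lyapunov exponent. Altogether,
\[
h_\nu(f)-\int\log Jf\,d\nu-\eta\int\lambda\,d\nu\ge0.
\]
By Ruelle's inequality, the corresponding expression is nonpositive for each ergodic component of $\nu$. Hence it vanishes for almost every component, and such a component has the required properties.

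(b) Since $\Leb E=\int\sum_{y\in E\cap f^{-n}x}Jf^n(y)^{-1}\,d\Leb(x)$, this follows from part~(a) with $\eta=0$.
\end{proof}

\subsection{Geometry of the support}

We use the following result from~\cite[Theorem~A and Corollary~6.1.4]{LY}, which by~\cite{Brown} holds for diffeomorphisms with H\"older derivative. Let $F$ be such a diffeomorphism of a closed manifold, and let $\hat\nu$ be an ergodic measure whose entropy equals the sum of its positive exponents. Then the conditional measures of $\hat\nu$ on unstable manifolds are equivalent to the induced volume. In particular, if $\hat\nu(G)=1$, then $G\cap W^u(z)$ is dense in the manifold $W^u(z)$ for almost every $z$.

\begin{prop}\label{prop:leaves}
Let $\nu$ be a Pesin measure for which the exponent zero has multiplicity $k\ge0$, and let $K=\supp\nu$. Then $\dim E^0_x=k$ for $\nu$-almost every $x$.

Moreover, there is a collection of connected $(d-k)$-dimensional manifolds $W$, called {\em leaves}, with $C^1$ immersions $\pi:W\to M$ and diffeomorphisms $F:W\to FW$ permuting the leaves, such that $\pi\circ F=f\circ\pi$ and the following hold.
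\begin{itemize}
\item[(a)] The union of the sets $\pi W$ is a dense subset of $K$.
\item[(b)] For all $w\in W$, every vector at $\pi w$ normal to $D\pi(T_wW)$ is neutral.
\item[(c)] The Riemannian distance $\metr_W$ induced on $W$ by $\pi$ is complete.
\item[(d)] For a dense set of $w\in W$, a subsequence of $\pi F^{-n}w$ converges to $\pi w$.
\end{itemize}
If $f$ is $C^\infty$, then so are the leaves and the immersions.
\end{prop}

\begin{proof}
Let $V_x\subset T_xM$ be the Oseledets subspace of vectors with exponent zero. Then $\int\log|\det(Df|_V)|\,d\nu=0$, while all singular values of $Df|_V$ are at least $1$. Hence $Df|_V$ is an isometry almost everywhere, so $V=E^0$ almost everywhere. By~\eqref{eq:orth}, $V^\perp$ is an invariant complement to $V$. It is therefore the unstable Oseledets subspace.

By Proposition~\ref{prop:ext}, there is a diffeomorphism $F$ of a sphere, as smooth as $f$, with a trapping region $U$ that is a disc bundle $\pi:U\to M$, such that $\pi\circ F=f\circ\pi$ and $F$ contracts the fibres. The restriction of $F$ to $\Lambda=\bigcap_{n\ge0} F^nU$ is the natural extension of $f$. The lift $\hat\nu$ of $\nu$ is ergodic, with the same entropy and the same positive exponents as $\nu$. Hence the result quoted above applies to $\hat\nu$.

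Unstable manifolds of points in $\Lambda$ lie in $\Lambda$, and they are $C^\infty$ if $F$ is~\cite{R79}. (They are points when $k=d$.) Their tangent vectors shrink under backward iteration, whereas vectors tangent to the fibres grow. So $\pi$ restricts to an immersion on each of them, and $D\pi(T_zW^u(z))=V_{\pi z}^\perp$ for almost every $z$.

Equip each unstable manifold with the metric induced by $\pi$. There exists $r>0$ such that the closed $r$-ball about $z$ in $W^u(z)$ is compact for all $z$ in some Pesin block of positive measure. Since $F^{-1}:W^u(Fz)\to W^u(z)$ is a $1$-Lipschitz diffeomorphism, this property passes from $z$ to $Fz$. By ergodicity it holds almost everywhere.

Let $G$ be an invariant set of full measure consisting of backward recurrent points $z\in\pi^{-1}K$ with all of these properties. The leaves are the manifolds $W^u(z)$, $z\in G$, in which $G$ is dense. Their union has full measure. Parts~(a) and~(b) follow by continuity, and part~(d) is immediate. Every closed ball of radius $r/2$ in a leaf is compact, which proves part~(c).
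\end{proof}

We have no bound on the curvature of the leaves. The next result, which uses the idea behind Ekeland's variational principle~\cite{Ekeland}, shows that completeness is an adequate substitute.

\begin{lemma}\label{lem:step}
There exists $C_1>0$, depending only on $f$, with the following property. Let $W$ be a leaf, and suppose that $w\in W$, $x\in M$ satisfy $\metr(x,\pi w)\le\delta<\eps_0$. Then for each $\theta\in(0,\frac12]$ there exists $w'\in W$ such that
\[
\metr_W(w,w')\le\delta/\theta,\qquad \metr(fx,\pi Fw')\le\delta\{1+C_1(\theta+\delta)^\gamma\}.
\]
\end{lemma}

\begin{proof}
The function $v\mapsto|(Df)v|$ on the unit tangent bundle is $C^\gamma$ and bounded below by $1$. Wherever it equals $1$ it has a minimum, so its gradient vanishes there if $\gamma>1$. Hence for all $\gamma\in(0,2]$ and all unit vectors $v,v_0$,
\begin{equation}\label{eq:min}
|(Df)v|\le1+C\,\metr(v,v_0)^\gamma\quad\text{whenever $|(Df)v_0|=1$}.
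\end{equation}

By completeness, the function $\metr(x,\pi\,\cdot\,)+\theta\,\metr_W(w,\cdot\,)$ attains its minimum on $W$ at some $w'$. Then $\metr(x,\pi w')\le\delta$ and $\metr_W(w,w')\le\delta/\theta$. We can suppose that $x\ne\pi w'$. Let $v$ be the unit vector at $\pi w'$ pointing towards $x$. By minimality, the component of $v$ tangent to the leaf has length at most $\theta$. So $v$ is within $O(\theta)$ of a unit normal vector $v_0$, and $v_0$ is neutral. All unit tangent vectors to the geodesic from $\pi w'$ to $x$ lie within $O(\theta+\delta)$ of $v_0$. Now apply~\eqref{eq:min} to estimate the length of the image of this geodesic.
\end{proof}

\begin{cor}\label{cor:neutral}
There exist $C_0,c_0>0$, depending only on $f$, such that if $K$ is the support of a Pesin measure or a neutral submanifold, then
\begin{align}
&\metr(fx,K)\le\metr(x,K)+C_0\,\metr(x,K)^{1+\gamma}&&\text{for all $x\in M$},\label{eq:neutral}\\
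&f^jK_\delta\subset K_{2\delta}&&\text{for all $\delta>0$, $0\le j\le c_0\delta^{-\gamma}$}.\label{eq:linger}
\end{align}
In particular, the support of a Pesin measure is either $M$ or a neutral set.
\end{cor}

\begin{proof}
It suffices to prove~\eqref{eq:neutral} when $\metr(x,K)<\eps_0$. For a Pesin measure, let $\theta\to0$ and $\delta\searrow\metr(x,K)$ in Lemma~\ref{lem:step}, using Proposition~\ref{prop:leaves}(a). For a neutral submanifold, apply~\eqref{eq:min} along a shortest geodesic from $K$ to $x$. Then~\eqref{eq:linger} holds with $c_0=2^{-(1+\gamma)}C_0^{-1}$.
\end{proof}

\subsection{Minimal neutral sets}

A neutral set is {\em minimal} if no proper subset is neutral.

\begin{prop}\label{prop:minimal}
Every neutral set carries a Pesin measure and contains a minimal neutral set. A minimal neutral set is the support of each Pesin measure that it carries.
\end{prop}

\begin{proof}
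Let $K$ be neutral. Choose $\delta_i\to0$ such that $\metr(fx,K)\le e^{1/i}\metr(x,K)$ on $K_{\delta_i}$, and choose $n_i\ge i(1+|\log\delta_i|)$. A ball $E_i$ of radius $\delta_ie^{-n_i/i}$ centred in $K$ stays in $K_{\delta_i}$ for $n_i$ iterates and has volume $e^{-o(n_i)}$. By Lemma~\ref{lem:var}(b), $K$ carries a Pesin measure.

By Corollary~\ref{cor:neutral}, it follows that every neutral set contains a nonempty compact set satisfying~\eqref{eq:neutral}. This inequality, with $C_0$ fixed, is preserved by nested intersections. By Zorn's lemma, there is a minimal such subset of $K$, and it is a minimal neutral set. The last statement follows from Corollary~\ref{cor:neutral}.
\end{proof}

Set $n(\delta)=\lceil(\log\delta)^2\rceil$.

\begin{lemma}\label{lem:hit}
Let $K$ be a minimal neutral set and let $O$ be an open set meeting $K$. For every $A>0$,
\[
\Leb\{x\in K_\delta:f^jx\notin O\text{ for all }0\le j<n(\delta)\}=O(\delta^A)\quad\text{as $\delta\to0$}.
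\]
In particular, for $\delta$ small, every ball of radius $\delta$ centred in $K$ contains a point that enters $O$ in fewer than $n(\delta)$ iterates.
\end{lemma}

\begin{proof}
By~\eqref{eq:linger}, the orbit segments in question lie in $K_{2\delta}\setminus O$. If $K\subset O$, this set is empty for $\delta$ small. Otherwise it lies in any given neighbourhood of $K\setminus O$ for $\delta$ small. Note that $\delta^A=e^{-o(n(\delta))}$. If the estimate fails, then Lemma~\ref{lem:var}(b) yields a Pesin measure carried by $K\setminus O$, contradicting Proposition~\ref{prop:minimal}. For the last statement, take $A=d+1$.
\end{proof}

\section{Exponential mixing in the absence of neutral sets}\label{sec:exp}

In this section, we obtain a spectral gap for the transfer operator $Lv(x)=\sum_{fy=x}Jf(y)^{-1}v(y)$.

\begin{pfof}{Theorem~\ref{thm:dich}(a)}
It suffices to consider $\eta\in(0,1)$ with $\eta\le\gamma$. Define
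\[
a_n=\sup_{x\in M}\sum_{f^ny=x}Jf^n(y)^{-1}\|(Df^n)_y^{-1}\|^\eta.
\]
Suppose that $a_n\ge1$ for all $n$. By Lemma~\ref{lem:var}(a), there is a Pesin measure with a zero exponent. By Proposition~\ref{prop:leaves}, its support is disjoint from the nonempty open set $\Omega$. By Corollary~\ref{cor:neutral}, the support is neutral, contrary to assumption. Hence we can fix $n$ and $a$ with $a_n<a<1$.

Choose $\eps<\eps_0$ so that $\sum_gJg(x)(\Lip g)^\eta\le a$ for all $x$, where $g$ runs over the inverse branches of $f^n$ on $B(x,\eps)$. Let $|v|_\eta$ be the H\"older seminorm computed over pairs at distance less than $\eps$. The branches are $1$-Lipschitz with $\eta$-H\"older Jacobians, so
\[
|L^nv|_\eta\le a|v|_\eta+C|v|_\infty.
\]
By~\cite{Hennion}, the essential spectral radius of $L$ on $C^\eta(M)$ is less than $1$. Since $L$ does not increase the $L^1$ norm, the eigenvalues have modulus at most $1$, and those of modulus $1$ are semisimple. Hence the Ces\`aro averages of $L^j1$ converge in $C^\eta(M)$ to an invariant probability density $h$.

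We claim that if $q\ge1$ and $u\in C^\eta(M)$ is nonnegative with $L^qu=u$, then $u\equiv0$ or $u>0$. If not, $Z=\{u=0\}$ is a nonempty proper closed set with $f^{-q}Z\subset Z$. Let $r=\metr(\cdot,Z)$. By~\eqref{eq:mono}, $r\circ f^q\ge r$. Since $u\Leb$ is $f^q$-invariant, equality holds on $\{u>0\}$. It follows that $L^q(r^ju)=r^ju$ for all $j\ge0$. These functions are linearly independent, because $M$ is connected and so $r$ takes infinitely many positive values. This contradicts quasicompactness and proves the claim.

In particular, $h>0$. If $v\in C^\eta(M)$ is real and $L^qv=v$, then applying the claim to $v-\min(v/h)\,h$ shows that $v$ is a multiple of $h$.

Next, suppose that $Lv=\omega v$ with $|\omega|=1$ and $v\neq0$. Then $|v|\le L|v|$, and integration shows that equality holds. So we can write $v=uh$ with $|u|\equiv1$. Equality in the triangle inequality gives $u=\omega\,u\circ f$. Hence $L(u^jh)=\omega^ju^jh$ for all $j\ge1$, and so $\omega^q=1$ for some $q\ge1$. But then $L^qv=v$, so $v$ is a multiple of $h$ and $\omega=1$.

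We have shown that there exists $\kappa\in(0,1)$ such that
\[
\Big\|L^jv-h\int v\,d\Leb\Big\|_\eta\ll\kappa^j\|v\|_\eta.
\]
Exponential mixing follows. So does uniqueness of the acip, since $C^\eta(M)$ is dense in $L^1$.

Finally, suppose that $f$ is $C^\infty$ and let $m\ge1$. Since $\|Dg\|^m\le\|Dg\|^\eta$, we have $|\nabla^mL^nv|_\infty\le a|\nabla^mv|_\infty+C\|v\|_{C^{m-1}}$. So the essential spectral radius of $L$ on $C^m(M)$ is less than $1$. As $L$ preserves integrals, $1$ lies in the spectrum and is therefore an eigenvalue. The eigenfunction is a multiple of $h$, so $h\in C^m(M)$.
\end{pfof}

\section{Lower bounds on decay of correlations}\label{sec:lower}

In this section, we prove Theorem~\ref{thm:dich}(b). First we show that invariant densities are bounded below.

\begin{lemma}\label{lem:density}
Let $\mu$ be an acip with $\mu(\Omega)>0$. Then the density $h$ of $\mu$ is bounded below by a positive constant, and $\mu$ is ergodic.
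\end{lemma}

\begin{proof}
Choose $x_*\in\Omega\cap\supp\mu$, $m\ge1$, $\lambda<1$ and $\eps<\eps_0$ such that $\|(Df^m)^{-1}\|\le\lambda$ on $B(x_*,3\eps)$. Let $B=B(x_*,\eps)$. A backward orbit $(x_{-n})_{n\ge0}$ with $x_0\in B$ determines inverse branches $g_n$ of $f^n$ on $B$. If $x_{-n}\in B$ and $n\ge m$, then $g_nB\subset B(x_*,3\eps)$, so $|Dg_n|_\infty\le\lambda|Dg_{n-m}|_\infty$. In the natural extension of $\mu$, almost every backward orbit starting in $B$ visits $B$ with positive frequency. Hence there exist $C>0$, $\kappa\in(0,1)$ and a set $\Gamma$ of such orbits, of measure $b>0$, on which $|Dg_n|_\infty\le C\kappa^n$ for all $n$.

Let $\Gamma_n$ be the corresponding set of inverse branches of $f^n$. They have disjoint images, $\sum_{g\in\Gamma_n}\mu(gB)\ge b$, and $\sup Jg\le D\inf Jg$ with $D$ independent of $n$. Let $E\subset B$ be measurable and let $\tilde h\ge0$ be continuous. The diameters of the sets $gB$ tend to zero uniformly, so as $n\to\infty$,
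\[
\sum_{g\in\Gamma_n}\int_{gE}\tilde h\,d\Leb\ge D^{-1}\frac{\Leb E}{\Leb B}\sum_{g\in\Gamma_n}\int_{gB}\tilde h\,d\Leb-o(1).
\]
Also, $\mu(E)=\mu(f^{-n}E)\ge\sum_{g\in\Gamma_n}\mu(gE)$. Letting $n\to\infty$ and then $\tilde h\to h$ in $L^1$, we obtain $\mu(E)\ge D^{-1}b\Leb E$. So $h$ is bounded below on $B$. Since $h=L^nh$, it is bounded below on each of the open sets $f^nB$.

By compactness, it suffices to show that $Z=M\setminus\bigcup_{n\ge0}f^nB$ is empty. Suppose not, and let $r=\metr(\cdot,Z)$. By~\eqref{eq:mono}, $r\circ f\ge r$, with equality $\mu$-almost everywhere. Choose an orbit in $\Gamma$ along which $r$ is constant. For all $x\in B$,
\[
r(x)\ge\lim_{n\to\infty}r(g_nx)=\lim_{n\to\infty}r(x_{-n})=r(x_0).
\]
This is impossible, since the distance to $Z$ has no local minimum outside $Z$.

Finally, if $A$ is an invariant set, then $A$ or its complement meets $\Omega$ in positive measure. The normalised restriction of $\mu$ to that set has density bounded below, so the set has full measure.
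\end{proof}

\begin{pfof}{Theorem~\ref{thm:dich}(b)}
Let $K$ be the given neutral submanifold, or a minimal neutral set if there is none. In either case~\eqref{eq:neutral} and~\eqref{eq:linger} hold. Let $\mu$ be a fully supported acip. Then Lemma~\ref{lem:density} applies. Since $K$ is a proper closed forward invariant set, $\mu(K)=0$. Also $f^{-1}K\ne K$, since otherwise $\metr(\cdot,K)$ would be constant by~\eqref{eq:mono} and ergodicity.

Choose $z\notin K$ with $fz\in K$. Let $O$ be a small ball about $fz$, with inverse branch $g$ such that $gO$ contains $z$ and is at positive distance from $K$. Set $V(\delta)=\mu(K_\delta)$. For $\delta$ small, the sets $K_\delta$ and $g(K_\delta\cap O)$ are disjoint, and $f$ maps both into $K_{\delta+C_0\delta^{1+\gamma}}$. By invariance and Lemma~\ref{lem:density}, there exists $c>0$ such that
\[
V(\delta+C_0\delta^{1+\gamma})\ge V(\delta)+c\Leb(K_\delta\cap O).
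\]
Applying this $\lfloor c_0\delta^{-\gamma}\rfloor$ times,
\begin{equation}\label{eq:V}
V(2\delta)\gg\delta^{-\gamma}\Leb(K_\delta\cap O)\gg\delta^{k-\gamma}.
\end{equation}
Since $V(\delta)\to0$ as $\delta\to0$, it follows that $\beta>0$.

\vspace{1ex}\noindent{\bf Correlations.}
Choose a $C^\infty$ function $v:M\to[0,1]$, equal to $1$ on a neighbourhood $U$ of $K$, with $a=\int v\,d\mu<2^{-\beta}$. Let $U_n=\bigcap_{0\le j<n}f^{-j}U$ and $\ell(n)=\mu(U_n)$. By~\eqref{eq:linger} and~\eqref{eq:V}, with $\delta\asymp n^{-1/\gamma}$,
\begin{equation}\label{eq:ell}
\ell(n)\gg n^{-\beta}.
\end{equation}
On the other hand,
\begin{equation}\label{eq:rec}
\ell(m+n)\le\int v\,1_{U_m}\circ f^n\,d\mu\le a\,\ell(m)+\rho_v(n).
\end{equation}
Suppose that $\rho_v(n)=o(n^{-\beta})$. Taking $m=n=2^j$, we see that $b_j=2^{j\beta}\ell(2^j)$ satisfies $b_{j+1}\le2^\beta a\,b_j+o(1)$. Hence $b_j\to0$, contradicting~\eqref{eq:ell}.

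Also, \eqref{eq:rec} implies that $\ell(jn)\le a^{j-1}+(1-a)^{-1}\rho_v(n)$. Taking $j=\lceil A\log n\rceil$ with $A$ large, and using~\eqref{eq:ell}, we obtain $\rho_v(n)\gg(n\log n)^{-\beta}$.

\vspace{1ex}\noindent{\bf Density.}
Suppose that the density lies in $L^p$, $1<p<\infty$, and let $q=p/(p-1)$. Then $\mu(E)\ll(\Leb E)^{1/q}$ for all $E$. We claim that
\begin{equation}\label{eq:spread}
V(\delta)\ll n(\delta)\Leb(K_{2\delta}\cap O)^{1/q}.
\end{equation}
For a submanifold this holds because $\Leb K_\delta\ll\delta^k\ll\Leb(K_\delta\cap O)$. For a minimal neutral set, Lemma~\ref{lem:hit} and~\eqref{eq:linger} give
\[
V(\delta)\le\sum_{j<n(\delta)}\mu(K_\delta\cap f^{-j}O)+O(\delta^d)\le n(\delta)\,\mu(K_{2\delta}\cap O)+O(\delta^d).
\]
The error term is $o(V(\delta))$ by~\eqref{eq:V}, proving the claim.

By~\eqref{eq:V} and~\eqref{eq:spread}, $V(4\delta)\gg\delta^{-\gamma}(V(\delta)/n(\delta))^q$. Define $\alpha=\limsup_{\delta\to0}\log V(\delta)/\log\delta$, so that $0\le\alpha\le k-\gamma$. Then $\alpha\le q\alpha-\gamma$. Hence $\gamma(p-1)\le\alpha\le k-\gamma$, and so $p\le k/\gamma$.
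\end{pfof}

\section{Minimal neutral sets are submanifolds}\label{sec:rigid}

In this section, we prove Theorem~\ref{thm:rigid}. After some preliminaries, we construct a box in which the neutral set is a union of smooth plaques (Subsection~\ref{sec:box}). We show that some plaque is isolated (Subsections~\ref{sec:finite} and~\ref{sec:isolated}), and then transport this information to the whole set (Subsection~\ref{sec:global}).

\begin{prop}\label{prop:expansive}
A map satisfying~\eqref{eq:weak} is positively expansive if and only if there is no $C^1$ arc all of whose tangent vectors are neutral. In that case $\Omega\ne\emptyset$, and there exist $\eps_1\in(0,\eps_0)$ and $\omega_n\searrow0$ such that every lift by $f^n$ of a path of length at most $\eps_1$ has diameter at most $\omega_n$.
\end{prop}

\begin{proof}
Short pieces of a neutral arc keep their length forever, which violates expansivity. Conversely, suppose that $x\ne y$ and $\metr(f^nx,f^ny)\le\eps_0/2$ for all $n$. These distances are nondecreasing, with limit $\delta>0$. An accumulation point $(x',y')$ of $(f^nx,f^ny)$ satisfies $\metr(f^nx',f^ny')=\delta$ for all $n$. The geodesic from $f^nx'$ to $f^ny'$ lifts to a path of length at most $\delta$ from $x'$ to $y'$, and this path must be the geodesic between them. Hence that geodesic is a neutral arc.

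Now suppose that $f$ is positively expansive. The set where $\dim E^0$ takes its least value is open, and $E^0$ is a continuous bundle there. If this value were positive, then Peano's theorem would yield a neutral arc. So $\Omega\ne\emptyset$. Let $\eps_1<\eps_0$ be an expansivity constant. By compactness,
\[
\omega_n=\sup\{\metr(x,y):\metr(f^jx,f^jy)\le\eps_1\text{ for }0\le j\le n\}\to0,
\]
and the last statement follows.
\end{proof}

For the rest of this section, $f$ is $C^\infty$ and positively expansive, and $K$ is a minimal neutral set. We fix a Pesin measure with support $K$, and let $k$ and the leaves be as in Proposition~\ref{prop:leaves}. The results of Section~\ref{sec:pesin} are used with $\gamma=1$.

\begin{lemma}\label{lem:track}
Let $\delta>0$ be sufficiently small and let $0\le n\le\delta^{-1/8}$. Suppose that $W$ is a leaf, $w\in W$ and $\metr(x,\pi w)\le\delta$. Then there exists $w'\in W$ with $\metr_W(w,w')\le\delta^{1/2}$ such that
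\[
\metr(f^nx,f^n\pi w')\le2\delta,\qquad\metr(f^jx,f^j\pi w')<\eps_0\quad\text{for $0\le j\le n$}.
\]
\end{lemma}

\begin{proof}
Let $\theta=\delta^{1/4}$ and $w_0=w$. Given $w_j\in F^jW$, apply Lemma~\ref{lem:step} to $w_j$ and $f^jx$ to obtain $w_j'$, and set $w_{j+1}=Fw_j'$. Inductively, $\metr(f^jx,\pi w_j)\le\delta(1+2C_1\theta)^j\le2\delta$, and the leaf distance from $w_j$ to $w_j'$ is at most $2\delta^{3/4}$.

Let $w'=F^{-n}w_n$. Since $F^{-1}$ is $1$-Lipschitz on leaves, the leaf distance from $F^jw'$ to $w_j$ is at most $2n\delta^{3/4}\le\delta^{1/2}$ for all $0\le j\le n$. The result follows.
\end{proof}

\subsection{Boxes and plaques}\label{sec:box}

\begin{lemma}\label{lem:box}
There is an open set $O\subset M$ with $C^\infty$ coordinates $(s,t)\in S\times Q$, extending to a neighbourhood of its closure, where $S\subset\R^{d-k}$ and $Q\subset\R^k$ are open balls about $0$, such that the following hold.
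\begin{itemize}
\item[(a)] $K\cap O=S\times T$, where $T$ is closed in $Q$ and $0\in T$. For $t\in T$, the normal space to the {\em plaque} $P_t=S\times\{t\}$ at each point $x$ is $E^0_x$.
\item[(b)] If $w$ lies in a leaf $W$ and $\pi w\in P_t$, then $\pi$ maps an open neighbourhood of $w$ in $W$ diffeomorphically onto $P_t$.
\item[(c)] Any two points of $O$ are joined in $O$ by a path of length at most $\eps_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $x_*\in K$ with $\dim E^0_{x_*}=k$, and choose $n$ with $\ker S_n(x_*)=E^0_{x_*}$. Near $x_*$, the $d-k$ largest eigenvalues of $S_n$ are positive and separated from the others. Their eigenspaces span a $C^\infty$ distribution $\cE$. Since $\dim E^0\ge k$ on $K$, we have $\cE=(E^0)^\perp$ at points of $K$ near $x_*$. By Proposition~\ref{prop:leaves}(b), the leaves are tangent to $\cE$ there.

Take coordinates $(s,t)$ centred at $x_*$ in which $\cE$ projects isomorphically onto the $s$-space. Call a curve horizontal if it is tangent to $\cE$. Now relabel by $(s,t)$ the endpoint of the horizontal curve that starts at $(0,t)$ and lies over the segment from $0$ to $s$. This is a $C^\infty$ change of coordinates near $x_*$. Let $O=S\times Q$ be small enough that (c) holds. Radial segments in $S\times\{t\}$ are horizontal.

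A horizontal curve in $O$ starting at $\pi w$ lifts to a curve in $W$ starting at $w$. Indeed, it lifts locally by uniqueness of solutions of ordinary differential equations, and globally because $W$ is complete. Suppose that $\pi w=(s,t)$. Lift the radial segment from $(s,t)$ to $(0,t)$, and then lift all radial segments leaving $(0,t)$. This gives a smooth section of $\pi$ over $S\times\{t\}$ passing through $w$. It proves (b), and shows that $S\times\{t\}$ lies in $K$ and is tangent to $\cE$. Part~(a) follows by Proposition~\ref{prop:leaves}(a) and continuity.
\end{proof}

We call such a set $O$ a {\em box}. Replacing $Q$ by a small ball in any smooth coordinates centred at a point of $T$ yields another box. Let $\tau:O\to Q$ be the projection. For $x=(s,t)\in O$ and $\xi\in\R^k$, let $|\xi|_x$ be the length of the unique vector at $x$ that is normal to $S\times\{t\}$ and has $t$-component $\xi$. This is a smooth family of Euclidean norms.

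Suppose that $x\in K\cap O$ and $f^nx\in O$. By Lemma~\ref{lem:box}(a) and~\eqref{eq:orth}, $(Df^n)_x$ maps the tangent space of one plaque onto that of the other, and is an isometry between the normal spaces. Hence
\begin{align}
&\text{$\tau\circ f^n$ is locally constant on $P_t\cap f^{-n}O$ for each $t\in T$},\label{eq:plaque}\\
&|D(\tau\circ f^n)_x(0,\xi)|_{f^nx}=|\xi|_x\quad\text{for all $x\in K\cap O\cap f^{-n}O$}.\label{eq:isom}
\end{align}

By Lemma~\ref{lem:box}(c), every inverse branch $g$ of $f^n$ on $O$ satisfies $\diam gO\le\omega_n$. If $gO\subset O$ and $t,t'\in T$, then
\begin{equation}\label{eq:markov}
gP_{t'}\cap P_t\ne\emptyset\quad\text{implies}\quad gP_{t'}\subset P_t.
\end{equation}
Indeed, $\{x\in P_{t'}:gx\in P_t\}$ is closed in $P_{t'}$, and it is open by~\eqref{eq:plaque} because $f^n$ is a local diffeomorphism.

\subsection{A criterion for finiteness}\label{sec:finite}

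The following result says that an expansive system of maps on an infinite compact set cannot be isometric to high order.

\begin{lemma}\label{lem:finite}
Let $m\ge1$, and let $(X,\metr)$ be a compact metric space in which $r$-separated sets have $O(r^{-m})$ points as $r\to0$. Let $\{U_i\}$ be a finite open cover of $X$, with maps $\psi_i:U_i\to X$. Suppose that
\begin{itemize}
\item[(i)] $\metr(\psi_it,\psi_it')\le\metr(t,t')+C\,\metr(t,t')^{m+2}$ for all $t,t'\in U_i$;
\item[(ii)] the diameter of the domain of $\psi_{i_j}\circ\dots\circ\psi_{i_1}$ tends to zero as $j\to\infty$, uniformly in $i_1,\dots,i_j$.
\end{itemize}
Then $X$ is finite.
\end{lemma}

\begin{proof}
By (i), there exists $c>0$ such that for all $r>0$,
\begin{equation}\label{eq:slow}
\metr(t,t')\le r\quad\text{implies}\quad\metr(\psi t,\psi t')\le2r
\end{equation}
for every composition $\psi$ of length at most $cr^{-(m+1)}$ that is defined at $t$ and $t'$. Choose $\ell>0$ so that every set of diameter at most $\ell$ lies in some $U_i$. We can keep applying maps $\psi_i$ to a set for as long as its diameter is at most $\ell$. So by (ii), there exists $j_0$ such that every set of diameter greater than $\ell/2$ is mapped onto a set of diameter greater than $\ell$ by some composition of length at most $j_0$ (possibly zero).

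An {\em $r$-chain} is a finite sequence in $X$ with steps of size at most $r$. We claim that for $r$ small, all $r$-chains have diameter at most $\ell$. Suppose not, and take an $r$-chain of diameter greater than $\ell$ with the least possible number $N$ of steps. Its alternate points are $r$-separated, so $N\ll r^{-m}$. Split it into two chains with a common point, each with at most $\lceil N/2\rceil$ steps. One of them has diameter greater than $\ell/2$, and we map it onto a sequence of diameter greater than $\ell$. Repeat this at most $\lceil\log_2N\rceil$ times. Then a single step of the original chain has been stretched to size greater than $\ell$ by a composition of length $O(|\log r|)$. For $r$ small this contradicts~\eqref{eq:slow}, proving the claim.

Fix such an $r$, and partition $X$ into classes of points joined by $r$-chains. Distinct classes are more than $r$ apart, so there are finitely many, and each lies in some $U_i$. Choosing one $\psi_i$ for each class defines a map $\Psi:X\to X$. By (ii), a point is determined by its $\Psi$-itinerary with respect to the partition.

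Let $p(n)$ be the number of itineraries of length $n$. By~\eqref{eq:slow}, for $n$ large, points within distance $(c/n)^{1/(m+1)}$ have the same itinerary of length $n$. Hence $p(n)\ll n^{m/(m+1)}$, and so $p(n+1)=p(n)$ for some $n$. Every word of length $n$ then has a unique continuation. It follows that each itinerary is determined by its first $n$ symbols, so $X$ is finite.
\end{proof}

\subsection{Existence of an isolated plaque}\label{sec:isolated}

\begin{prop}\label{prop:isolated}
There is a box $O$ such that $K\cap O$ is a single plaque.
\end{prop}

\begin{proof}
Let $m$ be the least dimension of an embedded $C^\infty$ submanifold of $Q$ containing a nonempty relatively open subset of $T$. If $m=0$, then $T$ has an isolated point and we are finished. We suppose that $m\ge1$, so that $T$ has no isolated points, and derive a contradiction.

Passing to a smaller box, we can suppose that $T\subset Y=Q\cap\R^m$, where $\R^m$ is a coordinate subspace of $\R^k$. Let $\phi$ be a $C^\infty$ function on an open subset of $Y$ that vanishes on $T$. Then $D\phi$ vanishes on $T$, since otherwise an open piece of $T$ would lie in a hypersurface of $Y$. Applying this to the partial derivatives of $\phi$,
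\begin{equation}\label{eq:flat}
\text{if $\phi$ vanishes on $T$, then all derivatives of $\phi$ vanish on $T$.}
\end{equation}
In particular, if $\psi$ is a smooth map from an open subset of $Q$ into $Q$ that sends points of $T$ into $T$, then $(D\psi)_t\R^m\subset\R^m$ for $t\in T$. Also, $(D\psi)_t|_{\R^m}$ depends only on $\psi|_T$.

\vspace{1ex}\noindent{\bf Step 1. Holonomy is isometric.}
We show that
\begin{equation}\label{eq:hol}
|\xi|_{(s,t)}=|\xi|_{(s',t)}\quad\text{for all $s,s'\in S$, $t\in T$, $\xi\in\R^m$}.
\end{equation}
By continuity and Proposition~\ref{prop:leaves}(a,d), we can suppose that $(s,t)=\pi w$ and that $\pi F^{-n}w\to\pi w$ along a subsequence. Let $g_n$ be the inverse branch of $f^n$ on $O$ sending $\pi w$ to $\pi F^{-n}w\in K$. For large $n$ in the subsequence, $g_nO\subset O$. By~\eqref{eq:markov}, $g_nP_t\subset P_{t_n}$ for some $t_n\in T$. Write $g_n(s,t)=(s_n,t_n)$ and $g_n(s',t)=(s_n',t_n)$. Both points converge to $(s,t)$.

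These two points are joined by a path in $P_{t_n}\cap g_nO$, and small translates of the path in the $t$-direction remain in $g_nO$. By~\eqref{eq:plaque}, the maps $\tau f^n(s_n,\cdot)$ and $\tau f^n(s_n',\cdot)$ agree on $T$ near $t_n$. So their derivatives at $t_n$ restrict to the same linear map $A_n:\R^m\to\R^m$. By~\eqref{eq:isom}, $A_n$ is invertible, and for $\xi\ne0$,
\[
\frac{|\xi|_{(s,t)}}{|\xi|_{(s',t)}}=\frac{|A_n^{-1}\xi|_{(s_n,t_n)}}{|A_n^{-1}\xi|_{(s_n',t_n)}}\to1.
\]
This proves~\eqref{eq:hol}.

\vspace{1ex}\noindent{\bf Step 2. Return maps.}
Let $O'=\frac12S\times\frac12Q$ and $O''=\frac14S\times\frac14Q$, and define $X=T\cap\overline{\frac12Q}$. Fix $n_0\ge1$ with $\omega_{n_0}<\metr(O',M\setminus O)$, and let $\delta>0$ be small.

Let $t\in X$ and $x_0=(0,t)$. The set $f^{n_0}B(x_0,\delta/2)$ contains a ball of radius $\delta/2$ centred in $K$. By Lemma~\ref{lem:hit}, there exist $x\in B(x_0,\delta/2)$ and $n\in[n_0,\delta^{-1/8}]$ such that $f^nx\in O''$. Choose points $w_i$ on leaves with $\pi w_i\to x_0$, and apply Lemma~\ref{lem:track} to $w_i$ and $x$ to obtain $w_i'$. By Lemma~\ref{lem:box}(b), $\pi w_i'$ lies on the same plaque as $\pi w_i$. Hence an accumulation point of $\pi w_i'$ has the form $y=(s,t)$, with $s\in\frac12S$ and $f^ny\in O'$.

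Let $g$ be the inverse branch of $f^n$ on $O$ sending $f^ny$ to $y$. By the choice of $n_0$, we have $gO\subset O$. Define $\psi=\tau f^n(s,\cdot)$ on a neighbourhood of $t$ in $Q$, so small that $(s,\cdot)$ takes values in $gO$ and $\psi$ takes values in $\frac12Q$. Then $\psi$ sends points of $T$ into $X$, and by~\eqref{eq:markov},
\begin{equation}\label{eq:back}
gP_{\psi t'}\subset P_{t'}\quad\text{for all $t'\in T$ in the domain of $\psi$}.
\end{equation}

\vspace{1ex}\noindent{\bf Step 3. Return maps are isometric to infinite order.}
Let $G$ be the Riemannian metric on $Y$ given by the norms $|\cdot|_{(0,t')}$, $t'\in Y$. Its distance $\metr_G$ is comparable to the Euclidean distance. Let $\bar\psi$ be $\psi|_Y$ followed by the coordinate projection onto $\R^m$. Then $\bar\psi=\psi$ on $T$, and $D\bar\psi=D\psi|_{\R^m}$ on $T$. By~\eqref{eq:isom} and~\eqref{eq:hol}, the tensor $\bar\psi^*G-G$ vanishes on $T$. By~\eqref{eq:flat}, it is $O(\metr_G(\cdot,T)^{m+1})$ near $t$. Estimating the length of the image of a geodesic, we obtain
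\[
\metr_G(\psi t',\psi t'')\le\metr_G(t',t'')+C\,\metr_G(t',t'')^{m+2}
\]
for all $t',t''$ in a neighbourhood of $t$ in $X$.

\vspace{1ex}\noindent{\bf Step 4. Conclusion.}
Cover $X$ by finitely many such neighbourhoods $U_i$, with maps $\psi_i$ and inverse branches $g_i$. Condition~(i) of Lemma~\ref{lem:finite} holds by Step~3. If $t$ lies in the domain of $\psi_{i_j}\circ\dots\circ\psi_{i_1}$, then by~\eqref{eq:back} the plaque $P_t$ meets $g_{i_1}\circ\dots\circ g_{i_j}(O)$. This set has diameter at most $\omega_j$, so condition~(ii) holds. Hence $X$ is finite. But $X$ is a neighbourhood of $0$ in $T$, and $T$ has no isolated points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid} and Corollary~\ref{cor:torus}}\label{sec:global}

\begin{lemma}\label{lem:onto}
There exists $\delta_0>0$ with the following property. If $W$ is a leaf, $w\in W$, $x\in K$ and $\delta=\metr(x,\pi w)<\delta_0$, then $x=\pi w_*$ for some $w_*\in W$ with $\metr_W(w,w_*)\le7\delta^{1/2}$.
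\end{lemma}

\begin{proof}
We can suppose that $\delta>0$. It suffices to find $w''\in W$ with
\begin{equation}\label{eq:halve}
\metr_W(w,w'')\le2\delta^{1/2},\qquad\metr(x,\pi w'')\le\delta/2.
\end{equation}
Repeating this step then produces a Cauchy sequence in the complete manifold $W$, and we take $w_*$ to be its limit.

Let $O$ be a box such that $P=K\cap O$ is a single plaque, and let $O'$ be an open set meeting $P$ with compact closure in $O$. By Lemma~\ref{lem:hit}, there exist $y\in B(x,\delta/6)$ and $n<n(\delta/6)$ with $f^ny\in O'$. By~\eqref{eq:linger}, there exists $p\in K$ with $\metr(f^ny,p)\le\delta/3$. Apply Lemma~\ref{lem:track} to $w$ and $y$, with $2\delta$ in place of $\delta$. This gives $w'\in W$ with $\metr_W(w,w')\le(2\delta)^{1/2}$ and $\metr(f^ny,\pi F^nw')\le4\delta$. It also ensures that the inverse branch $g$ of $f^n$ on $B(f^ny,\eps_0)$ sending $f^ny$ to $y$ sends $\pi F^nw'$ to $\pi w'$.

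For $\delta_0$ small, both $\pi F^nw'$ and $p$ lie in $K\cap O=P$, and they are joined in $P$ by a path of length $O(\delta)$. By Lemma~\ref{lem:box}(b), this lifts to a path in $F^nW$ starting at $F^nw'$. Applying $F^{-n}$, we obtain a path in $W$ of length $O(\delta)$ from $w'$ to some point $w''$. By uniqueness of path lifting, $\pi w''=gp$. Since $g$ is $1$-Lipschitz, $\metr(\pi w'',y)\le\delta/3$, and~\eqref{eq:halve} follows.
\end{proof}

\begin{pfof}{Theorem~\ref{thm:rigid}}
By Proposition~\ref{prop:minimal}, it suffices to consider the minimal neutral set $K$. Let $x\in K$. By Proposition~\ref{prop:leaves}(a) and Lemma~\ref{lem:onto}, $x=\pi w$ for some point $w$ on a leaf $W$. Let $\Delta\subset W$ be an open disc about $w$ on which $\pi$ is an embedding. Applying Lemma~\ref{lem:onto} at $w$, we find that
\[
K\cap B(x,\delta)=\pi\Delta\cap B(x,\delta)
\]
for $\delta$ small. Hence $K$ is a compact embedded $C^\infty$ submanifold of codimension $k$ without boundary. Since $K\ne M$, we have $k\ge1$. By Proposition~\ref{prop:leaves}(b), $K$ is a neutral submanifold. The criterion for exponential mixing now follows from Theorem~\ref{thm:dich}(a,b).

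Since $K$ is the support of an ergodic measure, its components are permuted cyclically, with period $q$ say. If $k=d$, then $K$ is a periodic orbit. Otherwise, let $N_0$ be a component with the induced metric. The map $f^q|_{N_0}$ is positively expansive and satisfies~\eqref{eq:weak}. If it had a neutral set, then it would have a Pesin measure with support different from $N_0$. By~\eqref{eq:orth}, $Jf=J(f|_K)$ on $K$. So the average of the $q$ images of this measure would be a Pesin measure for $f$ with support strictly inside $K$, contradicting Proposition~\ref{prop:minimal}. Hence Theorem~\ref{thm:dich}(a) applies to $f^q|_{N_0}$.
\end{pfof}

\begin{pfof}{Corollary~\ref{cor:torus}}
Part~(a) follows from Theorems~\ref{thm:dich} and~\ref{thm:rigid} with $\gamma=2$.

For part~(b), note that a periodic orbit is a neutral submanifold precisely when $Jf=1$ along it. So it suffices to show that a component $N_0$ of a minimal neutral set is a point. Choose $q$ with $f^qN_0=N_0$. The image $H\subset\Z^d$ of $\pi_1(N_0)$ satisfies $f_*^qH\subset H$, so it has rank $0$ or $d$. Let $\tilde N$ be a component of the preimage of $N_0$ in $\R^d$, and let $\tilde f:\R^d\to\R^d$ be a lift of $f^q$ with $\tilde f\tilde N=\tilde N$. Cutting paths into short pieces and using Proposition~\ref{prop:expansive}, we see that $\tilde f^{-n}$ shrinks balls of any fixed radius uniformly to diameter zero.

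If $H$ has rank $d$, then $\tilde N$ meets every ball of some fixed radius. Applying $\tilde f^{-n}$ shows that $\tilde N$ is dense, which is impossible. Hence $H=0$ and $\tilde N$ is compact. Then $\diam\tilde N=\diam\tilde f^{-n}\tilde N\to0$, so $N_0$ is a point.
\end{pfof}

\appendix

\section{A smooth model for the natural extension}\label{app:ext}

Constructions of the following kind are well known, see for instance~\cite{DLWY,VY}. We give the details because we need a diffeomorphism of a closed manifold.

\begin{prop}\label{prop:ext}
Let $f:M\to M$ be a $C^{1+\gamma}$ or $C^\infty$ local diffeomorphism. There exist a diffeomorphism $F$ of a sphere, of the same class, and a compact region $U$ in the sphere that is a smooth disc bundle $\pi:U\to M$, such that $FU\subset\Int U$, $\pi\circ F=f\circ\pi$ on $U$, and $F$ contracts the fibres uniformly.
\end{prop}

\begin{proof}
Embed $M\subset\R^m\times\{0\}\subset\R^{2m}$, with normal bundle $\cN$ and closed tubular neighbourhood $\pi:U\to M$. We construct $F$ on $\R^{2m}$, equal to the identity outside a compact set, so that it extends to the sphere.

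Suppose first that $f$ is $C^\infty$. For $\eps>0$ small, $e(x)=(fx,\eps x)$ embeds $M$ in $\Int U$, and $\pi\circ e=f$. The inclusion of $M$ is isotopic to $e$, first through $(x,t\eps x)$ and then through $((1-t)x+tfx,\eps x)$. By isotopy extension~\cite[Section~8.1]{Hirsch}, $e$ extends to a compactly supported diffeomorphism $F_1$.

Since $f$ is a local diffeomorphism, the fibres of $\pi$ are transverse to $e(M)$. So for small $w$, the maps
\[
(x,w)\mapsto F_1(x+w),\ w\in\cN_x,\qquad (x,w)\mapsto e(x)+w,\ w\in\cN_{fx},
\]
are both tubular neighbourhoods of $e(M)$. By uniqueness of tubular neighbourhoods~\cite[Section~4.5]{Hirsch} and isotopy extension, we can modify $F_1$ so that $F_1(x+w)=e(x)+A_xw$ for small $w$, where $A_x:\cN_x\to\cN_{fx}$ is linear. Define $F=F_1\circ F_2$, where $F_2$ is a compactly supported diffeomorphism given on $U$ by $x+w\mapsto x+\lambda w$ with $\lambda>0$ small.

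In general, write $f=f_0\circ\psi$, where $f_0$ is a $C^\infty$ approximation to $f$ and $\psi$ is a $C^{1+\gamma}$ diffeomorphism that is $C^1$-close to the identity. Let $\Pi_y$ be orthogonal projection onto $\cN_y$. The map $x+w\mapsto\psi x+\Pi_{\psi x}w$ is $C^1$-close to the identity near $U$, sends $U$ into itself, and does not expand the fibres. Using a bump function, extend it from $U$ to a compactly supported diffeomorphism $\Psi$. Take $F=F_0\circ\Psi$, where $F_0$ is the diffeomorphism constructed for $f_0$.
\end{proof}

\section{Examples}\label{app:ex}

\begin{pfof}{Theorem~\ref{thm:dich}(c)}
Let $\phi:[0,\infty)\to[0,\infty)$ be smooth with $\phi'>1$ on $(0,\infty)$, such that $\phi(r)=r+r^{1+\gamma}$ near $0$ and $\phi(r)=3r$ for $r\ge\frac1{10}$. Define $f$ on $\T^k\times\T^{d-k}$ by
\[
f(x,\theta)=\big(\phi(|x|)\,x/|x|,\ 3\theta\big)\bmod1,\qquad x\in[-\tfrac12,\tfrac12]^k.
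\]
Then $f$ is $C^{1+\gamma}$ and weakly expanding, and $\{x=0\}$ is a neutral submanifold of codimension $k$.

Let $R(x,\theta)=1+n$, where $n\ge0$ is the first time at which the first coordinate lies outside $[-\frac16,\frac16]^k$. Then $f^R$ has countably many branches onto the unit cube, and each expands by a factor of at least $3$. The standard one-dimensional estimates (see for instance~\cite[Section~6]{Young}) show that, uniformly for $r\in[\frac16,\sqrt k]$,
\[
\phi^{-n}(r)\asymp n^{-1/\gamma},\qquad(\phi^{-n})'(r)\ll n^{-1-1/\gamma},\qquad|(\log(\phi^{-n})')'(r)|\ll1.
\]
The radial map associated to $\phi^{-n}$ has Jacobian $(\phi^{-n})'(r)\,(\phi^{-n}(r)/r)^{k-1}$, and the logarithm of this is Lipschitz uniformly in $n$. Hence $f^R$ is a full-branched Gibbs--Markov map. Moreover, $\Leb(R=1)>0$ and $\Leb(R>n)\ll n^{-k/\gamma}$. By~\eqref{eq:weak}, H\"older observables lift to H\"older observables on the associated tower. The result follows from~\cite[Theorems~1 and~3]{Young}.
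\end{pfof}

\begin{rmk}\label{rmk:Denjoy}
Let $\gamma<1$. Following Denjoy, replace the points $-n\alpha$, $n\ge0$, on the backward orbit of an irrational rotation by open intervals $I_n$, with lengths proportional to $(n+1)^{-1/\gamma}$ and total length $1$. Let $K$ be the complementary Cantor set. Let $f$ cover the rotation on $K$, map $I_n$ onto $I_{n-1}$ for $n\ge1$, and wrap $I_0$ once around the circle. We take $f'=1$ on $K$, and $f'-1$ equal to a rescaled positive bump function on each $I_n$. The bump has height $O(1/n)=O(|I_n|^\gamma)$, so $f$ is $C^{1+\gamma}$. By Proposition~\ref{prop:expansive}, $f$ is positively expansive. The set $K$ is neutral, but there is no neutral periodic orbit.
\end{rmk}

\end{document}
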